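\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[An obstruction for all $p$-adic floor functions]{An obstruction to Lagrange's theorem for all $p$-adic floor functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
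It is a long-standing problem to find a continued fraction algorithm in $\Q_p$ under which every quadratic irrational has an eventually periodic expansion. We prove that for $p\ge7$ no algorithm defined by a $p$-adic floor function has this property, whichever representatives are taken as digits. The obstruction is an integer-valued index, read off from the rectangle on which the natural extension map is bijective. This rectangle is the same for all floor functions, and duality determines the index modulo $4$. For odd $p$ the result extends to floor functions of higher precision and to partial numerators equal to $p$, with seven exceptional cases in all. We also show that for every $p$ the problem does have a solution if the digits may be arbitrary rational numbers and the precision may depend on the argument.
\end{abstract}

\maketitle

\section{Introduction and background}

In \cite{Ma}, Mahler initiated the study of continued fractions for $p$-adic numbers. Most of the algorithms proposed since then are built on a substitute for the integer part. Let $p$ be an odd prime and $|\cdot|$ the $p$-adic absolute value. Fix a {\em precision} $q=p^r$, $r\ge1$, and a {\em numerator} $N\in\{1,p\}$. We call $M=q^2/N$ the {\em level}. A {\em digit function} is any map $s:\Q_p\to\Z[1/p]$ such that
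\begin{equation}\label{digit}
s(x)\equiv x\pmod{q\Z_p},
\end{equation}
and a {\em floor function} is a digit function that is constant on each coset of $q\Z_p$. The map
\begin{equation}\label{T}
T_s(x)=\frac{N}{x-s(x)}
\end{equation}
assigns to $x$ the expansion
\[
x=a_0+\cfrac{N}{a_1+\cfrac{N}{a_2+\cfrac{N}{\ddots}}}\,,\qquad a_k=s(T_s^kx),
\]
which terminates if $T_s^kx=a_k$ for some $k$.

The {\em classical case} is $q=p$, $N=1$. Here we recover the $p$-adic floor functions of \cite{CMT2,CCMT}, one for each choice of representatives of $\Q_p/p\Z_p$ in $\Z[1/p]$. Ruban \cite{Ru} takes the representatives in $[0,p)$, and Browkin \cite{Br1} takes them in $(-p/2,p/2)$. The algorithm of Murru and Romeo \cite{MR} belongs, after rescaling, to the case $q=N=p$.

An algorithm has the {\em Lagrange property} if every quadratic irrational in $\Q_p$ has an eventually periodic expansion. Whether such an algorithm exists is a central open problem of the subject; see the survey \cite{Ro1} and, for its recent status, \cite{Ro2,BMU}. The property fails for Schneider's algorithm \cite{We} and for Ruban's \cite{Oo,CVZ}. Those proofs depend on the positivity of the digits, and leave open the possibility that a better choice of digits would succeed. In the other direction, periodic expansions are obtained in \cite{STY,BCM,WD} by procedures that use the minimal polynomial or a real embedding of the number. As pointed out in \cite{Ro2}, these do not apply to a general element of $\Q_p$.

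A quadratic irrational $w\in\Q_p$ with conjugate $\bar w$ is called {\em reduced} if $|w|\ge q/N$ and $|\bar w|\le 1/q$. Our main result rules out all floor functions at once.

\begin{thm}\label{main}
Suppose that $M\notin\{3,5,7,9,13,25,37\}$. There are infinitely many real quadratic fields $K\subset\Q_p$, each containing a finite set $X_K$ of reduced numbers, such that:
\begin{itemize}
\item[(1)] for every digit function, at least two elements of $X_K$ have expansions that are not purely periodic;
\item[(2)] for every floor function, at least two elements of $X_K$ have expansions that are not eventually periodic.
\end{itemize}
In particular, in the classical case with $p\ge7$, no floor function has the Lagrange property.
\end{thm}

Part (1) requires no regularity of $s$. It shows that Galois' theorem, by which reduced numbers are purely periodic, fails even for digit functions that are allowed to use the minimal polynomial.

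The existence problem has the opposite answer if the two restrictions on a floor function, namely values in $\Z[1/p]$ and fixed precision, are both dropped.

\begin{thm}\label{exist}
Let $p$ be any prime and $N=1$. There is a computable, locally constant function $s:\Q_p\to\Q$ with $|x-s(x)|<1$ such that the expansion of $x\in\Q_p$ is finite if and only if $x$ is rational, and is eventually periodic if and only if $x$ is a quadratic irrational.
\end{thm}

This algorithm reads only finitely many $p$-adic digits at each step and needs no other information about its input. It comes from a diagonal construction and is not meant to be practical. We do not settle the problem for floor functions at the seven excluded levels, which include the classical case for $p=3,5$, or for $p=2$. Browkin's second algorithm \cite{Br2} is not of the form \eqref{T} and is not covered either.

Our method comes from the work of Katok and Ugarcovici \cite{KU} on real $(a,b)$-continued fractions. They let the algorithm act on pairs $(u,w)$, work on a set with finite rectangular structure where the resulting reduction map is bijective, and use a reflection of this set to obtain the dual expansion. In $\Q_p$ the corresponding set is a single rectangle, and it does not depend on $s$. A quantity computed from the rectangle alone therefore constrains all the algorithms simultaneously.

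The plan is as follows. In Section 2 we set up the reduction map. In Section 3 we attach an index to a class of real quadratic irrationals and show that it bounds from below the number of non-periodic elements (Theorem \ref{index}). In Section 4 we use duality to find the index modulo $4$. In Section 5 we construct classes of non-zero index and prove Theorem \ref{main}. Section 6 contains the proof of Theorem \ref{exist}. In Section 7 we exhibit one number in $\Q_7$ that is non-periodic for every floor function (Theorem \ref{seven}).

\section{Reduced numbers and the reduction map}

By \eqref{digit}, all points $T_s^kx$, $k\ge1$, have absolute value at least $q/N$. If $x=a+N/x'$ and $y=a+N/y'$ with $|x'|,|y'|\ge q/N$, then
\[
|x-y|\le M^{-1}|x'-y'|.
\]
It follows that an infinite expansion converges to the number expanded, and that two numbers with the same digits are equal. Thus the expansion of $x$ is purely (or eventually) periodic exactly when the $T_s$-orbit of $x$ is.

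Consider the rectangle
\[
\Lambda=\{(u,w)\in(\Q_p\setminus\Q)^2 : |u|\le 1/q,\ |w|\ge q/N\}.
\]
A quadratic irrational $w$ is reduced if and only if $(\bar w,w)\in\Lambda$. Define the {\em reduction map} $R_s$ and the {\em reflection} $\psi$ by
\[
R_s(u,w)=\Bigl(\frac N{u-s(w)},\frac N{w-s(w)}\Bigr),\qquad
\psi(u,w)=\Bigl(-\frac Nw,-\frac Nu\Bigr).
\]
Clearly $\psi$ is an involution of $\Lambda$.

\begin{prop}\label{bij}
For every digit function, $R_s(\Lambda)\subset\Lambda$. For a floor function, $R_s$ is a bijection of $\Lambda$ with inverse $\psi R_s\psi$.
\end{prop}

\begin{proof}
Let $(u,w)\in\Lambda$ and $a=s(w)$. Then $|w-a|\le1/q$ and $|u-a|=|a|=|w|\ge q/N$, which gives the first assertion. Next, $\psi R_s(u,w)=(a-w,a-u)$, and $a-u\equiv w\pmod{q\Z_p}$. If $s$ is a floor function, then $s(a-u)=a$, so $R_s\psi R_s(u,w)=\psi(u,w)$. Hence $\psi R_s$ is an involution of $\Lambda$.
\end{proof}

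Since the digits are rational, $R_s(\bar w,w)=(\overline{T_sw},T_sw)$. An eventually periodic point of a bijection is periodic, so we obtain the following.

\begin{cor}\label{pure}
For a floor function, an eventually periodic expansion of a reduced number is purely periodic.
\end{cor}

For particular algorithms these facts are in \cite{Be,CMT1,CVZ,MR}.

Now let $\Delta$ be a positive non-square integer, prime to $p$, with a chosen square root $\sqrt\Delta\in\Z_p$. For an irrational $w\in\Q(\sqrt\Delta)$ write $\Nm w=w\bar w$, and define its {\em coefficients}
\[
A=A(w)=\frac{\sqrt\Delta}{w-\bar w},\qquad B=A\,(w+\bar w),\qquad C=A\Nm w.
\]
They are rational, $B^2-4AC=\Delta$, and $w=(B+\sqrt\Delta)/(2A)$. Let $\QQ_\Delta$ be the set of those $w$ whose coefficients lie in $\Z[1/p]$.

\begin{prop}\label{coeff}
A number $w\in\QQ_\Delta$ is reduced if and only if $A,B,C$ are integers and
\[
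(q/N)\mid A,\qquad q\mid C,\qquad B\equiv\sqrt\Delta\pmod p.
\]
Only finitely many reduced numbers in $\QQ_\Delta$ have negative norm.
\end{prop}

\begin{proof}
If $w$ is reduced, then $|w\pm\bar w|=|w|$. Hence $|A|=1/|w|$, $|B|=1$, $|C|=|\bar w|$, and $|B-\sqrt\Delta|=|2A\bar w|<1$. Conversely, the congruence gives $|B+\sqrt\Delta|=1$, so that $|w|=1/|A|$ and $|\bar w|=|C|$. Finally, if $\Nm w<0$, then $\Delta$ is the sum of $B^2$ and the positive integer $-4AC$, which leaves finitely many possibilities.
\end{proof}

\section{The index of a class}

Let $G$ be the group of matrices $g=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ with entries in $\Z[1/p]$ and determinant $\pm N^k$, $k\in\Z$. It acts by M\"obius transformations, and $j(g,w)=\gamma w+\delta$ satisfies $j(gh,w)=j(g,hw)j(h,w)$. From $gw-g\bar w=(w-\bar w)\det g/\Nm j(g,w)$ we get
\begin{equation}\label{A}
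A(gw)=\frac{A(w)\Nm j(g,w)}{\det g}=\frac{A\delta^2+B\gamma\delta+C\gamma^2}{\det g}.
\end{equation}
The form $f_w(x,y)=Ax^2-Bxy+Cy^2$ satisfies $f_{gw}=(\det g)\,f_w\circ g^{-1}$, because the two sides have the same roots and the same leading coefficient. Therefore $G$ preserves $\QQ_\Delta$.

\begin{defn}
A {\em class} is a $G$-orbit $\CC\subset\QQ_\Delta$. It is {\em orientable} if no element of $G$ with negative determinant fixes a point of $\CC$.
\end{defn}

Let $\CC=Gw_0$ be orientable. If $hw_0=w_0$, then $\Nm j(h,w_0)=\det h>0$ by \eqref{A}. So the formula $\eps(gw_0)=\sgn\Nm j(g,w_0)$ defines a function $\eps:\CC\to\{\pm1\}$, and
\begin{equation}\label{cocycle}
\eps(gw)=\eps(w)\,\sgn\Nm j(g,w)\qquad(g\in G,\ w\in\CC).
\end{equation}
Another choice of $w_0$ changes $\eps$ at most by an overall sign.

\begin{defn}
Let $X(\CC)$ be the finite set of reduced numbers of negative norm in $\CC$. The {\em index} of the orientable class $\CC$ is
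\[
\Ind\CC=\sum_{w\in X(\CC)}\eps(w).
\]
\end{defn}

No digit function enters this definition.

\begin{prop}\label{chain}
Let $x_0,x_1,\dots,x_n=x_0$ be points of $\CC$ with $x_{k+1}=N/(x_k-a_k)$, $a_k\in\Z[1/p]$. Then
\[
\sum_{1\le k\le n,\ \Nm x_k<0}\eps(x_k)=0.
\]
\end{prop}

\begin{proof}Apply \eqref{cocycle} to $g=\left(\begin{smallmatrix}0&N\\1&-a_{k-1}\end{smallmatrix}\right)$, for which $j(g,x_{k-1})=N/x_k$. This gives $\eps(x_k)=\eps(x_{k-1})\sgn\Nm x_k$. Thus $\eps(x_k)-\eps(x_{k-1})$ equals $2\eps(x_k)$ if $\Nm x_k<0$, and $0$ otherwise. These differences add up to zero.
\end{proof}

\begin{thm}\label{index}
Let $\CC$ be an orientable class with $\Ind\CC=\pm m$, $m\ge0$. For every digit function, at least $m$ elements of $X(\CC)$ have expansions that are not purely periodic. For a floor function, these expansions are not eventually periodic.
\end{thm}

\begin{proof}
By Proposition \ref{bij}, $T_s$ maps the set of reduced numbers of $\CC$ into itself. Its periodic points in this set form disjoint cycles. By Proposition \ref{chain}, the elements of $X(\CC)$ on any one cycle contribute $0$ to the index. So $\Ind\CC$ is the sum of the signs $\eps(w)$ over the non-periodic points $w\in X(\CC)$, and there must be at least $m$ of them. The last assertion is Corollary \ref{pure}.
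\end{proof}

\begin{rem}
The sign of the norm of the complete quotients already plays a role in \cite{We,CVZ,CMT1}. Signed counts of forms with $AC<0$ are familiar from the theory of modular forms \cite{KZ,DPV}, where they arise as intersection numbers of closed geodesics with the imaginary axis. We shall not need that interpretation.
\end{rem}

\section{Dual numbers}

The reflection $\psi$ sends $(\bar w,w)$ to $(\overline{w^*},w^*)$, where
\[
w^*=-N/\bar w.
\]
We call $w^*$ the {\em dual} of $w$. It is reduced whenever $w$ is, and its norm has the same sign. A number is {\em self-dual} if $w^*=w$, that is, if $\Nm w=-N$. By Proposition \ref{coeff}, the reduced self-dual numbers in $\QQ_\Delta$ are those with coefficients $(A,B,-NA)$, where
\begin{equation}\label{selfdual}
\Delta=B^2+4Mn^2,\qquad A=qn/N,\qquad B\equiv\sqrt\Delta\pmod p,\qquad B,n\in\Z.
\end{equation}

The next proof counts fixed points of an involution, in the manner of \cite{Za}.

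\begin{prop}\label{parity}
Let $w_0$ be reduced and self-dual, with orientable class $\CC$. If $\pm w_0$ are the only reduced self-dual numbers in $\CC$, then $\Ind\CC\equiv2\pmod4$.
\end{prop}

\begin{proof}
Normalize $\eps(w_0)=1$. The map $x\mapsto-x$ is given by a matrix in $G$ with $j=1$, so it preserves $X(\CC)$ and $\eps$. The map $x\mapsto -N/x$ is given by a matrix in $G$ with $j=x$. Hence $\bar w_0=-N/w_0$ lies in $\CC$, and $\eps(\bar w_0)=-1$. For $w=gw_0$ we have $\bar w=g\bar w_0$, so $\bar w\in\CC$ and
\[
\eps(\bar w)=\eps(\bar w_0)\sgn\Nm j(g,\bar w_0)=-\eps(w).
\]
If $w\in X(\CC)$, it follows that $w^*\in X(\CC)$ and $\eps(w^*)=\eps(\bar w)\sgn\Nm\bar w=\eps(w)$.

Thus $X(\CC)$ is partitioned into sets $\{\pm w,\pm w^*\}$, on each of which $\eps$ is constant. The equality $w^*=-w$ would mean $\Nm w=N>0$. So each of these sets has four elements, except for $\{\pm w_0\}$.
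\end{proof}

Orientability amounts to the insolubility of a negative Pell equation over $\Z[1/p]$. We verify it with residue symbols, following the classical approach of Dirichlet and R\'edei to such equations.

\begin{prop}\label{orient}
Let $w_0\in\QQ_\Delta$ have coefficients $(A,B,-NA)$, where $A$ and $B$ are coprime integers. Assume that:
\begin{itemize}
\item[(i)] $\Delta$ has a prime divisor $\ell\equiv1\pmod8$ such that $A$ is a quadratic non-residue modulo $\ell$, while every prime divisor of $p\Delta$ other than $\ell$ is a quadratic residue modulo $\ell$;
\item[(ii)] if $N=p$, then $\Delta$ has a prime divisor congruent to $3$ modulo $4$.
\end{itemize}
Then the class of $w_0$ is orientable.
\end{prop}

\begin{proof}
Suppose that $g\in G$ fixes $w_0$ and $\det g<0$. After multiplying $g$ by a power of $p$, we may assume that its entries are integers and that $\det g$ is $-z^2$ or $-Nz^2$, where $z=p^k$, $k\ge0$. The fixed point equation gives $(\gamma,\alpha-\delta,-\beta)=y\,(A,B,-NA)$, and $y\in\Z$ because $A$ and $B$ are coprime. With $x=\alpha+\delta$ we obtain $x^2-4\det g=\Delta y^2$.

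If $N=p$, the equation $x^2+4z^2=\Delta y^2$ is impossible modulo the prime in (ii). So in all cases
\[
x^2+4Nz^2=\Delta y^2,\qquad B^2+4NA^2=\Delta.
\]
These give $(xA)^2\equiv(zB)^2\pmod\ell$. Changing the sign of $x$ if necessary, we assume that $xA\equiv-zB\pmod\ell$. Put
\[
P=xB+4NzA,\qquad Q=zB-xA.
\]
Direct computation shows that
\begin{equation}\label{PQ}
(\Delta y+P)(\Delta y-P)=4NQ^2,\qquad AP+BQ=z\Delta.
\end{equation}
Modulo $\ell$ we have $AP\equiv-zB^2+4NzA^2\equiv8NzA^2$. Therefore $\Delta y+P\equiv8NzA$ is a non-residue, since $2$ and $p$ are residues and $A$ is not.

As $-1$ is a residue, some prime $t$ that is a non-residue divides $\Delta y+P$ to an odd power. By (i), $t\nmid2p\Delta$. The first identity in \eqref{PQ} shows that $t$ divides both $Q$ and $\Delta y-P$, and hence also $P$. The second identity then gives $t\mid z\Delta$, a contradiction.
\end{proof}

\section{Classes with non-zero index}

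In view of \eqref{selfdual}, we look for discriminants that are represented in essentially one way by the form $B^2+4Mn^2$. This is the norm form of the imaginary quadratic order
\[
\OO=\{B+2n\sqrt{-M}: B,n\in\Z\},
\]
which has discriminant $-16M$ and units $\pm1$. Its ideals of norm prime to $2p$ are invertible and factor uniquely into prime ideals, and every class in $\Pic\OO$ contains such an ideal \cite[\S7]{Cox}. We write $h(D)$ for the class number of discriminant $D$.

\begin{prop}\label{class}
If $M\notin\{3,5,7,9,13,25,37\}$, there is a class $c\in\Pic\OO$ with $c^4\ne1$. If $N=p$, it can be chosen so that the ideals in $c$ of norm prime to $2p$ have norm congruent to $3$ modulo $4$.
\end{prop}

\begin{proof}
By genus theory \cite[Proposition 3.11]{Cox}, $\Pic\OO$ has exactly one element of order two. So if all fourth powers were trivial, the group would be cyclic of order at most $4$. The class number formula for orders \cite[Theorem 7.24, Corollary 7.28]{Cox} gives
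\[
h(-16p^2)=p-\Bigl(\frac{-1}p\Bigr),\quad h(-16p)=2h(-4p),\quad h(-16p^2M)=p\,h(-16M).
\]
Hence $h(-16M)\le4$ only if $M\in\{9,25\}$, or $M=p$ and $h(-4p)\le2$.

If $p\equiv3\pmod4$, then $h(-4p)$ is odd, and it equals $1$ only for $p=3,7$ by Landau's theorem \cite[Theorem 2.18]{Cox}. If $p\equiv1\pmod4$, then $h(-4p)$ is even, and it equals $2$ only for $p=5,13,37$ by the determination of the imaginary quadratic fields of class number two \cite{Ba,St}. This proves the first assertion.

An element of $\OO$ of odd norm has norm congruent to $1$ modulo $4$. So the norm modulo $4$ defines a character $\chi:\Pic\OO\to\{\pm1\}$. If $N=p$, then $\chi$ is non-trivial, since by Dirichlet's theorem there is a prime $t\equiv3\pmod4$ with $\bigl(\frac{-p}t\bigr)=1$, and $t$ splits in $\OO$. The classes with $\chi=-1$ then generate $\Pic\OO$, so one of them has non-trivial fourth power.
\end{proof}

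For an invertible ideal $\fa\subset\OO$, the function $F_\fa(\theta)=\Nm\theta/\Nm\fa$ is a primitive integral quadratic form of discriminant $-16M$ on the lattice $\fa$. If $F_\fa(\theta)$ is a prime $t$, then $\theta\fa^{-1}$ is an ideal of norm $t$ in the class inverse to that of $\fa$. We use the following version of Dirichlet's theorem.

\smallskip

(D) {\em If $m$ is a multiple of $2p$, $\theta_0\in\fa$, and $F_\fa(\theta_0)$ is prime to $m$, then $F_\fa$ takes infinitely many prime values on $\theta_0+m\fa$.}

\smallskip

\noindent Indeed, let $f$ be the conductor of $\OO$. Every ray class modulo $mf$ of $\Q(\sqrt{-M})$ contains infinitely many prime ideals of degree one \cite[Chapter VII, \S13]{Ne}. If $\mu\theta_0\fa^{-1}$ is such an ideal in the ray class of $\theta_0\fa^{-1}$, with $\mu\equiv1$ modulo $mf$, then $\mu\theta_0\in\theta_0+m\fa$ and $F_\fa(\mu\theta_0)$ is prime.

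\begin{thm}\label{construct}
If $M\notin\{3,5,7,9,13,25,37\}$, there are infinitely many squarefree $\Delta$ for which $\QQ_\Delta$ contains an orientable class of index congruent to $2$ modulo $4$.
\end{thm}

\begin{proof}
Take $c$ as in Proposition \ref{class}, and an ideal $\fb$ in $c$ whose norm $b$ is prime to $2p$. We choose three primes in turn.

First apply (D) with $\fa=\fb^2$, $\theta_0=b^2$ and $m=8p$. We get an ideal $\fl$ in the class $c^{-2}$ whose norm is a prime $\ell\equiv b^2\pmod{8p}$. Thus $\ell\equiv1\pmod8$, and $p$ is a residue modulo $\ell$ by quadratic reciprocity.

Next take $\fa=\bar\fb$ and $m=2p\ell$. The form $F_\fa$ is non-degenerate modulo $\ell$, so it takes the value $1$ modulo $\ell$. Being primitive, it also takes values prime to $2p$. The Chinese remainder theorem and (D) give an ideal $\fl_1$ in the class $c$ whose norm is a prime $\ell_1\nmid2p$ with $\ell_1\equiv1\pmod\ell$.

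Finally take $\fa=\fl\fl_1$, which lies in $c^{-1}$, and again $m=2p\ell$. Let $\rho\in\Z_\ell$ be the square root of $-M$ for which $\fl$ consists of the elements $\theta=B+2n\sqrt{-M}$ with $B+2n\rho\equiv0\pmod\ell$. The residues modulo $\ell$ of
\[
x=(B+2n\rho)/\ell,\qquad y=B-2n\rho
\]
are coordinates on $\fa/\ell\fa$, and
\[
F_\fa(\theta)\equiv xy,\qquad 4n\rho\equiv-y\pmod\ell.
\]
Choose $x\equiv y\not\equiv0$ so that $n$ is a non-residue modulo $\ell$. Choose the class of $\theta$ modulo $2p\fa$ so that $F_\fa(\theta)$ is prime to $2p$. By (D) we can then arrange that $F_\fa(\theta)$ is an arbitrarily large prime $\ell_2$. It is a residue modulo $\ell$, and $\fl_2=\theta\fa^{-1}$ lies in $c$. Put
\[
\Delta=\Nm\theta=B^2+4Mn^2=\ell\ell_1\ell_2.
\]
This number is squarefree and prime to $p$. Choose $\sqrt\Delta\equiv B\pmod p$, and let $w_0$ be the reduced self-dual number given by \eqref{selfdual}.

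The coefficients $A=qn/N$ and $B$ are coprime because $\Delta$ is squarefree. The primes $p,\ell_1,\ell_2$ are residues modulo $\ell$, and $A$ is a non-residue. If $N=p$, then $\ell_1\equiv3\pmod4$ by the choice of $c$. So the class of $w_0$ is orientable by Proposition \ref{orient}.

There are eight ideals of norm $\Delta$, obtained from $\fl\fl_1\fl_2$ by conjugating some of the factors. Their classes are $c^{-2e+e_1+e_2}$ with $e,e_1,e_2=\pm1$. The exponent is $\pm2$ or $\pm4$ unless $e=e_1=e_2$. Since $c^4\ne1$, only $\fl\fl_1\fl_2$ and its conjugate are principal. Hence the only elements of norm $\Delta$ are $\pm\theta$ and $\pm\bar\theta$. By \eqref{selfdual}, the only reduced self-dual numbers in $\QQ_\Delta$ are $\pm w_0$, and Proposition \ref{parity} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $\Delta$ and each class $\CC$ supplied by Theorem \ref{construct}, put $K=\Q(\sqrt\Delta)$ and $X_K=X(\CC)$. Different squarefree $\Delta$ give different fields. The index is even and non-zero, so (1) and (2) follow from Theorem \ref{index}. In the classical case $M=p^2$, which is excluded only for $p=3,5$.
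\end{proof}

\begin{cor}
The algorithm of Murru and Romeo does not have the Lagrange property for any prime $p\ge11$ other than, possibly, $13$ and $37$.
\end{cor}

\begin{proof}
Let $s$ be Browkin's floor function. The algorithm is $y_{k+1}=1/(y_k-b_k)$, where $b_k=s(y_k)$ for even $k$ and $b_k=s(py_k)/p$ for odd $k$. Put $x_k=y_k$ for even $k$ and $x_k=py_k$ for odd $k$. Then $x_{k+1}=p/(x_k-s(x_k))$ for all $k$, and $(b_k)$ is eventually periodic if and only if $(s(x_k))$ is. Apply Theorem \ref{main} with $q=N=M=p$.
\end{proof}

\begin{rem}
Apart from $37$, the excluded levels are exactly the odd prime powers $M$ for which the modular curve $X_0(M)$ has genus zero. We expect the index to vanish identically at these six levels, so that a different idea will be needed there.
\end{rem}

\section{An algorithm with rational digits}

In this section we prove Theorem \ref{exist}. Here $p$ is any prime, $q=p$, $N=1$, and $T=T_s$. The opening paragraph of Section 2 remains valid for rational digits, so it is enough to consider orbits of $T$. With rational digits, every reduced number $z$ can be put on a cycle with its dual: the digit $z+\bar z$ sends $z$ to $z^*$, and the digit $z^*+\overline{z^*}$ sends $z^*$ back to $z$. Short periods built from the coefficients of the minimal polynomial also occur in \cite{STY,BCM}. Our task is to realize such cycles by one locally constant function.

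Let $D_k=\{x:|x|\le p^k\}$. To {\em truncate modulo $p^m$} on a compact open set means to make $s$ constant on each coset of $p^m\Z_p$, equal to a rational number in that coset. A point $x$ of the set then either terminates or has $|Tx|\ge p^m$.

We call $D_k$ {\em settled} if $s$ has been defined on it, is locally constant with $|x-s(x)|<1$, and every orbit starting in $D_k$ terminates, falls into a cycle of quadratic irrationals, or leaves $D_k$. Truncation modulo $p$ settles $D_0$.

\begin{prop}\label{extend}
Let $D_k$ be settled, and let $\xi\in\Q_p$ be rational or quadratic. Then $s$ extends to a larger settled ball within which the orbit of $\xi$ terminates or falls into a cycle.
\end{prop}

\begin{proof}
If the orbit of $\xi$ stays in $D_k$, truncate modulo $p^{k+2}$ on $D_{k+1}\setminus D_k$. Otherwise let $x$ be its first point outside $D_k$, and write $|x|=p^{k_1}$. On $D_{k_1}\setminus D_k$ truncate modulo $p^m$ with $m>k_1$. If $x$ is rational, take $x$ as the representative of its coset, and we are done.

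If $x$ is quadratic, take $m$ so large that $p^{-m}<|x-\bar x|$. Then $y=Tx$ satisfies $|\bar y|<|y|=p^{k_2}$ with $k_2>k_1$. On $D_{k_2}\setminus D_{k_1}$ truncate modulo $p^{m'}$, where $m'>k_2$ and $p^{-m'}<|\bar y|$. Then $z=Ty$ has $|z|=p^{k_3}$ with $k_3>k_2$. Its dual is $z^*=s(y)-\bar y$, so $|z^*|=p^{k_2}$ and $z^*\ne y$. In particular $z$ is reduced. On $D_{k_3}\setminus D_{k_2}$ truncate modulo $p^{k_3+1}$.

Now change $s$ to $z+\bar z$ on a small ball $V$ around $z$, and to $z^*+\overline{z^*}$ on the ball $V^*=T(V)$ around $z^*$. If $V$ is small enough, then:
\begin{itemize}
\item[(a)] the digits on $V$ and $V^*$ still lie at distance less than $1$ from their arguments;
\item[(b)] $V^*$ lies on the sphere of radius $p^{k_2}$ about $0$ and does not contain $y$;
\item[(c)] $V$ and $T(V^*)$ lie on the sphere of radius $p^{k_3}$ about $0$.
\end{itemize}
The orbit of $\xi$ now runs through $x,y,z,z^*,z,\dots$

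On $V$ the map $T^2$ multiplies the distance to $z$ by $|zz^*|^2>1$. So a point of $V$ other than $z$ eventually reaches the sphere in (c) outside $V$, where it terminates or leaves $D_{k_3}$. Any point of the three new shells that is not in $V$ terminates, moves to a higher shell, or leaves $D_{k_3}$. Hence $D_{k_3}$ is settled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Enumerate the rational and quadratic elements of $\Q_p$, and apply Proposition \ref{extend} to each in turn. The balls exhaust $\Q_p$, so we obtain a locally constant function $s$. Every rational orbit terminates, and every quadratic orbit falls into a cycle. Conversely, a finite expansion has a rational value. An eventually periodic orbit lies in a settled ball, and therefore consists of quadratic irrationals.

Each stage of the construction is a finite computation with rational and quadratic numbers. To evaluate $s(x)$, one runs the construction until the settled ball contains $x$, and then reads finitely many $p$-adic digits of $x$.
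\end{proof}

We do not know whether the function in Theorem \ref{exist} can be chosen with values in $\Z[1/p]$.

\section{An explicit example}

In general, which elements of $X(\CC)$ are non-periodic may depend on $s$. If $\eps$ is constant on $X(\CC)$, however, then all of them are. We give an example in the classical case.

\begin{thm}\label{seven}
Let
\[
w_0=\frac{5+\sqrt{466}}{21}\in\Q_7,\qquad\text{where }\sqrt{466}\equiv5\pmod7.
\]
Then $w_0$ is not the value of any purely periodic continued fraction with numerators $1$ and digits in $\Z[1/7]\setminus\Z$. Consequently, its expansion is not eventually periodic for any classical floor function on $\Q_7$.
\end{thm}

\begin{proof}
Take $q=p=7$, $N=1$, $\Delta=1864=8\cdot233$, and $\sqrt\Delta=2\sqrt{466}$. The coefficients of $w_0$ are $(21,10,-21)$, so $w_0$ is reduced and self-dual. The prime $233$ is congruent to $1$ modulo $8$, and
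\[
\Bigl(\frac2{233}\Bigr)=\Bigl(\frac7{233}\Bigr)=1,\qquad\Bigl(\frac3{233}\Bigr)=-1.
\]
By Proposition \ref{orient}, the class $\CC$ of $w_0$ is orientable.

Let $w\in X(\CC)$ have coefficients $(A,B,C)$. Since $49\mid AC$, we have $B^2\equiv100\pmod{49}$. Together with $B\equiv10\pmod7$, this gives $B\equiv10\pmod{49}$. Moreover $B$ is even and $B^2<1864$. Hence $B=10$, $AC=-441$, and $A\in\{\pm7,\pm21,\pm63\}$. Writing $w=gw_0$ and using \eqref{A}, we get
\[
\pm84A=(42\delta+10\gamma)^2-1864\gamma^2.
\]
So $21A$ is a square modulo $233$, which excludes $A=\pm7$ and $A=\pm63$. Thus $X(\CC)=\{\pm w_0\}$, and $\eps$ takes the same value at both points.

Suppose that $w_0$ is the value of a purely periodic continued fraction as in the statement. Its tails $x_0=w_0,x_1,\dots,x_n=w_0$ satisfy $x_{k+1}=1/(x_k-a_k)$ and $|x_k|>1$. Therefore $a_k\equiv x_k\pmod{7\Z_7}$, and by the proof of Proposition \ref{bij} all the $x_k$ are reduced points of $\CC$. The sum in Proposition \ref{chain} is then a non-empty sum of equal signs, which cannot vanish. This proves the first assertion, and the second follows from Corollary \ref{pure}.
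\end{proof}

\end{document}
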